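\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\setenumerate{label={\rm (\alph{*})}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ep}{\boldsymbol{\varepsilon}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
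\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dxt}{\dx\dt}

\title{Solenoidal Lipschitz truncation for parabolic PDE's\\
  by a reproducing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Breit, Diening and Schwarzacher showed that a solenoidal function in
  $L^p(W^{1,p})$ has a solenoidal Lipschitz truncation, even if its time
  derivative is known only through solenoidal test functions. We give a
  short proof of their theorem. The truncation is a single explicit
  integral: a Calder\'on reproducing formula from which the scales below
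  the distance to the good set are removed. The formula is symmetric, so the
  time derivative is handled by one integration by parts. No Whitney
  covering, singular integral, Bogovski\u{\i} operator or elliptic problem
  is needed. As an application we recover the existence of weak solutions
  for non-stationary generalized Newtonian fluids.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Lipschitz truncation turns a Sobolev function into a Lipschitz function by
changing it only where the maximal function of its gradient is large. The
method is due to Acerbi and Fusco~\cite{AF}. In the theory of partial
differential equations it supplies test functions when the solution itself
is not admissible.

A typical example is the flow of an incompressible generalized Newtonian
fluid,
\begin{align}
  \label{eq:fluid}
  \partial_t\bfv+\Div(\bfv\otimes\bfv)-\Div\bfS(\ep(\bfv))+\nabla\pi=\bff,
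  \qquad \Div\bfv=0.
\end{align}
Here $\ep(\bfv)$ is the symmetric gradient and
$\bfS(\bfE)=(\kappa+|\bfE|)^{p-2}\bfE$ with $\kappa\geq0$ and $1<p<\infty$.
For large $p$, weak solutions were found by Ladyzhenskaya~\cite{Lad} and
Lions~\cite{Lio}. The range $p>\frac{2n}{n+2}$ was reached with Lipschitz
truncations, in Refs.~\cite{FMS,DMS} for stationary flows and in
Ref.~\cite{DRW} for non-stationary ones. The last paper combines a parabolic
truncation in the spirit of Kinnunen and Lewis~\cite{KL} with a
decomposition of the pressure.

The pressure can be ignored if the truncation is solenoidal. In the
stationary case such truncations are constructed in
Refs.~\cite{BDF,BDS,Sch}. The parabolic case was solved by Breit, Diening
and Schwarzacher~\cite{BDS}; see Ref.~\cite{LSS} for an elliptic-parabolic
variant. Suppose that $\Div\bfu=0$ and that $\partial_t\bfu=-\Div\bfG$ holds
for solenoidal test functions. Roughly speaking, their main result (Theorem~2.16
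of Ref.~\cite{BDS}) provides a function $\bfu_\lambda$ and a small set
$\Oc_\lambda$ such that, locally,
\begin{enumerate}
\item $\Div\bfu_\lambda=0$, $|\nabla\bfu_\lambda|\leq c\lambda$, and
  $\bfu_\lambda=\bfu$ outside $\Oc_\lambda$;
\item $|\langle\partial_t\bfu,\bfu_\lambda\rangle|
  =|\int\bfG:\nabla\bfu_\lambda\dxt|\leq c\lambda^p|\Oc_\lambda|$.
\end{enumerate}
The difficulty is that the equation says nothing about the time dependence
of harmonic gradients, so there is no parabolic Poincar\'e inequality
for~$\bfu$. In Ref.~\cite{BDS} the function is localized with a
Bogovski\u{\i} operator and written as a curl by means of singular integrals.
The harmonic part of the potential is then removed with the $L^s$-theory of
the biharmonic Dirichlet problem. What remains is replaced by polynomials on
a parabolic Whitney covering.

We give a proof which needs none of these steps; the precise statement is
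Theorem~\ref{thm:main}. Let us describe the idea. For a suitable mollifier
$\varphi_r$ put $A_r\bfu:=\curl(\varphi_r*\bfu)$. This is $\bfu$ tested with
solenoidal functions, so the equation does control $\partial_tA_r\bfu$.
Moreover, $\bfu$ can be recovered from it:
\begin{align*}
  \bfu=\int_0^R A_r(A_r\bfu)\,r\dr+\text{a mollification of $\bfu$ at scale $R$}.
\end{align*}
Let $\delta$ be the parabolic distance to the good set, and let $\eta_r$ be
a cut-off which equals one if $\delta\leq r/2$ and zero if $\delta\geq r$.
Up to the smooth remainder, the truncation is
\begin{align*}
  \bfu_\lambda:=\int_0^R A_r(\eta_r\,A_r\bfu)\,r\dr .
\end{align*}
It is a curl, and the cut-off has no effect on the good set. Since $A_r$ is
symmetric,
\begin{align*}
  \langle\partial_t\bfu,\bfu_\lambda\rangle
  =-\frac12\int_0^R\!\!\int\partial_t\eta_r\,|A_r\bfu|^2\dxt\;r\dr .
\end{align*}
Only the scales $r\sim\delta$ contribute here, and for these
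$|A_r\bfu|\leq c\lambda$. This gives~(b). For the Lipschitz bound we compare
$\nabla\bfu_\lambda$ with a mean value of $\nabla\bfu$ near the good set.
The errors made at the scales $r\geq\delta$ decay like
$\lambda(\delta/r)^2$ and can be summed.

Several ingredients are borrowed. Cutting a reproducing formula along the
level sets of a maximal function is the way Calder\'on~\cite{Cal} and
Wilson~\cite{Wil} obtain the atomic decomposition of Hardy spaces. Lou and
McIntosh~\cite{LM} use reproducing formulas that respect a differential
constraint. The intrinsic parabolic scaling and the maximal function over
all cylinders come from Refs.~\cite{KL,DRW}, and the choice of the
levels~$\lambda$ from Refs.~\cite{DMS,BDF,BDS}. To our knowledge, the use of
such a formula as a parabolic Lipschitz truncation, and the resulting
identity for the time derivative, are new.

Section~\ref{sec:trunc} contains the whole proof. Apart from calculus it
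uses only the Hardy--Littlewood maximal theorem. In Section~\ref{sec:appl}
we apply the result to~\eqref{eq:fluid}.

\section{Solenoidal truncation -- evolutionary case}
\label{sec:trunc}

As in Ref.~\cite{BDS} we work in three dimensions; for other dimensions see
Remark~\ref{rem:dim}. Let $Q_0=I_0\times B_0$, where $I_0$ is a bounded open
interval and $B_0\subset\R^3$ is an open ball with center $0$ and
radius~$r_0$. By $\frac18Q_0$, $\frac16B_0$ and so on we denote the scaled
sets with the same center. Let $\bfu\in L^1(I_0;W^{1,1}(B_0))$ be
solenoidal, let $\bfG\in L^1(Q_0)$, and assume that
\begin{align}
  \label{eq:u}
  -\int_{Q_0}\bfu\cdot\partial_t\bfxi\dxt=\int_{Q_0}\bfG:\nabla\bfxi\dxt
  \qquad\text{for all }\bfxi\in C^\infty_{0,\Div}(Q_0).
\end{align}
The functions $\bfu$, $\nabla\bfu$ and $\bfG$ are extended by zero
outside~$Q_0$. Gradients and convolutions act in space only.

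We begin with the reproducing formula. Fix a radial function
$\varphi\in C_0^\infty(B_{1/4}(0))$ with $\varphi\geq0$ and
$\varphi\not\equiv0$. Put $\varphi_r:=r^{-3}\varphi(\cdot/r)$, and use the
same notation for the kernels $\psi$ and $\rho$ below. The operator
\begin{align*}
  A_r\bff:=\curl(\varphi_r*\bff)
\end{align*}
is symmetric with respect to the $L^2$ pairing, its values are solenoidal,
and
\begin{align}
  \label{eq:A}
  r\,|A_r\bff(x)|+r^2\,|\nabla A_r\bff(x)|\leq c\fint_{B_{r/4}(x)}|\bff|\dy .
\end{align}

\begin{lemma}
  \label{lem:repr}
  After multiplying $\varphi$ by a positive constant, there is
  $\rho\in C_0^\infty(B_{1/2}(0))$ with $\int\rho\dx=1$ and the following
  property. If $0<a<b$ and $\bff\in L^1(\R^3)$ is solenoidal in
  $B_{b/2}(x)$, then
  \begin{align*}
    \int_a^b A_r(A_r\bff)(x)\,r\dr=(\rho_a*\bff)(x)-(\rho_b*\bff)(x).
  \end{align*}
\end{lemma}
\begin{proof}
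  We have $\psi(x):=(\varphi*\varphi)(x)=\Psi(|x|)$ with a smooth even
  function $\Psi\geq0$. Hence $\rho(x):=-\Psi'(|x|)/|x|$ belongs to
  $C_0^\infty(B_{1/2}(0))$, and $\int\rho\dx=4\pi\int_0^\infty\Psi\ds>0$.
  We normalize $\varphi$ so that this integral is one. From
  $x\rho=-\nabla\psi$ we get
  \begin{align*}
    \partial_r\rho_r=-r^{-4}\big(\Div(x\rho)\big)(\cdot/r)=r\,\Delta\psi_r .
  \end{align*}
  Since $\curl\curl=-\Delta+\nabla\Div$, we also have
  $A_r(A_r\bff)(x)=-(\Delta\psi_r*\bff)(x)$ for $r\leq b$. It remains to
  integrate in~$r$.
\end{proof}

Let $\om_r:=A_r\bfu$ be the mollified vorticity, and let
$B_{r/4}(x)\subset B_0$. In~\eqref{eq:u} we take
$\bfxi(t,y)=\gamma(t)\curl_y(\varphi_r(x-y)\bfe)$ with
$\gamma\in C_0^\infty(I_0)$ and $\bfe\in\R^3$. This shows that
$\om_r(\cdot,x)\in W^{1,1}(I_0)$ and
\begin{align}
  \label{eq:om}
  \partial_t\om_r(\cdot,x)=-(A_r\Div\bfG)(\cdot,x).
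\end{align}
The equation will be used only in this form. In particular,
\begin{align}
  \label{eq:omest}
  |\om_r(t,x)|\leq c\fint_{B_{r/4}(x)}|\nabla\bfu(t)|\dy,\qquad
  |\partial_t\om_r(t,x)|\leq\frac{c}{r^2}\fint_{B_{r/4}(x)}|\bfG(t)|\dy .
\end{align}
Whenever we fix a time $t\in I_0$, it is a Lebesgue point of
$\bfu\colon I_0\to L^1(B_0)$. Then $t$ is a Lebesgue point of every function
$f(s)=\int\bfu(s)\cdot\bfxi\dx$ with bounded $\bfxi=\bfxi(x)$. If such an $f$
belongs to $W^{1,1}(J)$ for an open interval $J\ni t$, we therefore have
\begin{align}
  \label{eq:1d}
  |f(t)|\leq\fint_J|f|\ds+\int_J|f'|\ds .
\end{align}

Next we define the bad set. Let
\begin{align*}
  \M f(t,x):=\sup_{J\times B\ni(t,x)}\fint_{J\times B}|f|\dy\ds,
\end{align*}
where $J$ runs through all bounded open intervals and $B$ through all open
balls. The function $\M f$ is lower semicontinuous. It is dominated by the
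composition of the Hardy--Littlewood maximal operators in space and in time.
So the maximal theorem~\cite[Chapter~I]{Ste} gives
\begin{align}
  \label{eq:M}
  \|\M f\|_{L^q(\R^4)}\leq c_q\|f\|_{L^q(\R^4)}\qquad\text{for }1<q<\infty .
\end{align}
For $1<p<\infty$ and $\lambda>0$ we consider the open set
\begin{align}
  \label{eq:bad}
  \Bc_\lambda:=\{\M(\nabla\bfu)>\lambda\}\cup\{\M\bfG>\lambda^{p-1}\}.
\end{align}
Put $\alpha:=\lambda^{2-p}$. The $\alpha$-parabolic metric
$\max\{|x-y|,\,(|t-s|/\alpha)^{1/2}\}$ has the balls $J_r(t)\times B_r(x)$,
where $J_r(t):=(t-\alpha r^2,t+\alpha r^2)$. Fix a non-empty compact set
$F\subset Q_0\setminus\Bc_\lambda$, and let $\delta(t,x)$ be the distance
from $(t,x)$ to $F$ in this metric. Then $\delta$ is $1$-Lipschitz in~$x$,
and $\delta^2$ is $\alpha^{-1}$-Lipschitz in~$t$. Finally, fix $R>0$ with
\begin{align}
  \label{eq:R}
  \{\delta<2R\}\subset Q_0 .
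\end{align}
The constants in the next three lemmas are absolute.

\begin{lemma}
  \label{lem:om}
  Let $\delta(t,x)<a\leq r\leq R$ and $y\in B_{r/4}(x)$. Then
  $J_a(t)\times B_r(x)\subset Q_0$ and
  \begin{enumerate}
  \item\label{om:a} $\fint_{J_a(t)\times B_r(x)}|\nabla\bfu|\leq\lambda$,
  \item\label{om:b}
    $\int_{J_a(t)}|\partial_t\om_r(s,y)|\ds\leq c\lambda\,(a/r)^2$,
  \item\label{om:c} $|\om_r(t,y)|\leq c\lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The cylinder $J_a(t)\times B_r(x)$ lies in $Q_0$ by~\eqref{eq:R}, and it
  meets $F$. So the mean values of $|\nabla\bfu|$ and $|\bfG|$ over it are
  at most $\lambda$ and $\lambda^{p-1}$, respectively. This
  proves~\ref{om:a}. By~\eqref{eq:omest} the integral in~\ref{om:b} is at
  most $c\,r^{-2}\alpha a^2\lambda^{p-1}=c\lambda(a/r)^2$. Now~\ref{om:c}
  follows from \eqref{eq:1d}, \eqref{eq:omest}, \ref{om:a} and~\ref{om:b}.
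\end{proof}

Choose a smooth function $\theta\colon\R\to[0,1]$ with $\theta=1$ on
$(-\infty,\frac14]$ and $\theta=0$ on $[1,\infty)$, and put
$\eta_r:=\theta(\delta^2/r^2)$. We define the truncation by
\begin{align}
  \label{eq:def}
  \bfu_\lambda:=\int_0^R A_r(\eta_r\om_r)\,r\dr .
\end{align}
Lemma~\ref{lem:om}\ref{om:c} with $a=r$ and $y=x$ gives
$|\eta_r\om_r|\leq c\lambda$. Hence, by~\eqref{eq:A},
\begin{align}
  \label{eq:scale}
  |A_r(\eta_r\om_r)|\leq c\lambda r^{-1},\qquad
  |\nabla A_r(\eta_r\om_r)|\leq c\lambda r^{-2}.
\end{align}
So the integral in~\eqref{eq:def} converges absolutely. If
$\bfu_\lambda^\tau$ denotes the same integral over $(\tau,R)$, then
$\bfu^\tau_\lambda\to\bfu_\lambda$ uniformly as $\tau\to0$.

\begin{lemma}
  \label{lem:lip}
  The function $\bfu_\lambda$ is solenoidal and has compact support in
  $\{\delta<2R\}$. Moreover,
  \begin{enumerate}
  \item\label{lip:a} $\bfu_\lambda=\bfu-\rho_R*\bfu$ a.e.\ on $F$,
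  \item\label{lip:b} $\|\bfu_\lambda\|_\infty\leq c\lambda R$,
  \item\label{lip:c} $\|\nabla\bfu_\lambda\|_\infty\leq c\lambda$, and
    $\nabla\bfu_\lambda^\tau\rightharpoonup^*\nabla\bfu_\lambda$ in
    $L^\infty$ as $\tau\to0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The integrand in~\eqref{eq:def} is a curl and vanishes for
  $\delta>\frac54R$. This gives the first assertion, and~\eqref{eq:scale}
  gives~\ref{lip:b}.

  Fix $(t,x)$ and let $d:=\delta(t,x)$. On $B_{r/4}(x)$ we have
  $|\delta(t,\cdot)-d|\leq r/4$. Therefore
  \begin{align}
    \label{eq:cases}
    \eta_r(t,\cdot)=
    \begin{cases}
      0&\text{on $B_{r/4}(x)$ if $r\leq d/2$},\\
      1&\text{on $B_{r/4}(x)$ if $r\geq4d$}.
    \end{cases}
  \end{align}
  If $(t,x)\in F$, then $d=0$, and Lemma~\ref{lem:repr} shows that
  $\bfu_\lambda^\tau=\rho_\tau*\bfu-\rho_R*\bfu$ at $(t,x)$. Letting
  $\tau\to0$ we obtain~\ref{lip:a}.

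  For~\ref{lip:c} it suffices to prove
  $|\nabla\bfu_\lambda^\tau(t,x)|\leq c\lambda$ for all $\tau\in(0,R)$. Let
  $a:=\max\{\tau,4d\}$. By \eqref{eq:cases} and~\eqref{eq:scale}, the scales
  $\tau<r<a$, if there are any, contribute at most
  $c\lambda\int_{d/2}^{4d}r^{-1}\dr\leq c\lambda$. So we may assume $a<R$.
  By~\eqref{eq:cases} the remaining scales contribute $\bfW(t)$, where
  \begin{align*}
    \bfW(s):=\int_a^R\nabla A_r\om_r(s,x)\,r\dr
    =\big((\rho_a-\rho_R)*\nabla\bfu\big)(s,x)
    \qquad\text{for }s\in J_a(t).
  \end{align*}
  The equality is Lemma~\ref{lem:repr}. Since $d<a$, we can apply
  Lemma~\ref{lem:om}. The second expression for $\bfW$ and
  Lemma~\ref{lem:om}\ref{om:a}, with $r=a$ and $r=R$, give
  $\fint_{J_a(t)}|\bfW|\ds\leq c\lambda$. The first expression,
  \eqref{eq:A} and Lemma~\ref{lem:om}\ref{om:b} give
  \begin{align*}
    \int_{J_a(t)}|\bfW'|\ds
    \leq c\int_a^R\fint_{B_{r/4}(x)}\int_{J_a(t)}
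    |\partial_t\om_r(s,y)|\ds\dy\,\frac{\mathrm{d}r}{r}
    \leq c\lambda\int_a^\infty\frac{a^2}{r^2}\,\frac{\mathrm{d}r}{r}
    \leq c\lambda .
  \end{align*}
  Thus $|\bfW(t)|\leq c\lambda$ by~\eqref{eq:1d}.
\end{proof}

The next lemma is the estimate for the time derivative. Here the symmetry
of~\eqref{eq:def} is used.

\begin{lemma}
  \label{lem:time}
  We have
  \begin{align*}
    \bigg|\int\bfG:\nabla\bfu_\lambda\dxt\bigg|
    \leq c\lambda^p\,|\{0<\delta<R\}| .
  \end{align*}
\end{lemma}
\begin{proof}
  Fix $r\in(0,R)$. The function $\eta_r$ is Lipschitz, and by~\eqref{eq:R}
  it has compact support in~$Q_0$. Equation~\eqref{eq:om} applies on this
  support. By the symmetry of $A_r$ and an integration by parts in time,
  \begin{align*}
    \int\bfG:\nabla A_r(\eta_r\om_r)\dxt
    =\int\partial_t\om_r\cdot\eta_r\om_r\dxt
    =-\frac12\int\partial_t\eta_r\,|\om_r|^2\dxt .
  \end{align*}
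  Now $\partial_t\eta_r$ vanishes unless $\delta<r<2\delta$. In that case
  $|\partial_t\eta_r|\leq c\,\alpha^{-1}r^{-2}$, and $|\om_r|\leq c\lambda$
  by Lemma~\ref{lem:om}\ref{om:c}. We multiply by $r$, integrate over
  $(\tau,R)$ and use $\alpha^{-1}\lambda^2=\lambda^p$ to find
  \begin{align*}
    \bigg|\int\bfG:\nabla\bfu^\tau_\lambda\dxt\bigg|
    \leq c\lambda^p\int_{\{0<\delta<R\}}\int_\delta^{2\delta}
    \frac{\mathrm{d}r}{r}\dxt
    \leq c\lambda^p\,|\{0<\delta<R\}| .
  \end{align*}
  Lemma~\ref{lem:lip}\ref{lip:c} allows us to let $\tau\to0$.
\end{proof}

We can now prove the theorem of Breit, Diening and Schwarzacher. Only the
choice of $\lambda$ and $R$ and the remainder $\rho_R*\bfu$ are left to be
dealt with.

\begin{theorem}
  \label{thm:main}
  Let $1<p<\infty$ and $1<\sigma<\infty$. Let
  $\bfu_m\in L^p(I_0;W^{1,p}(B_0))$ be solenoidal and satisfy~\eqref{eq:u}
  with $\bfG_m=\bfG_{1,m}+\bfG_{2,m}$. Suppose that
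  \begin{align*}
    \sup_m\big(\|\nabla\bfu_m\|_{L^p(Q_0)}+\|\bfG_{1,m}\|_{L^{p'}(Q_0)}\big)
    <\infty,\qquad
    \|\bfu_m\|_{L^1(Q_0)}+\|\bfG_{2,m}\|_{L^\sigma(Q_0)}\to0 .
  \end{align*}
  Then for all $m,k\in\N$ there are numbers $\lambda_{m,k}$, open sets
  $\Oc_{m,k}\subset Q_0$ and functions $\bfu_{m,k}$ such that
  \begin{enumerate}
  \item\label{m:a} $2^{2^k}\leq\lambda_{m,k}\leq2^{2^{k+1}}$,
  \item\label{m:b} $\bfu_{m,k}\in L^s(I_0;W^{1,s}_{0,\Div}(\frac16B_0))$ for
    all $s<\infty$, and $\operatorname{supp}\bfu_{m,k}\subset\frac16Q_0$,
  \item\label{m:c} $\bfu_{m,k}=\bfu_m$ a.e.\ on
    $\frac18Q_0\setminus\Oc_{m,k}$,
  \item\label{m:d} $\|\nabla\bfu_{m,k}\|_{L^\infty(Q_0)}\leq c\lambda_{m,k}$,
  \item\label{m:e} $\bfu_{m,k}\to0$ in $L^\infty(Q_0)$ as $m\to\infty$, for
    each $k$,
  \item\label{m:f} $\nabla\bfu_{m,k}\rightharpoonup^*0$ in $L^\infty(Q_0)$
    as $m\to\infty$, for each $k$,
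  \item\label{m:g}
    $\displaystyle\limsup_{m\to\infty}\lambda_{m,k}^p|\Oc_{m,k}|\leq c\,2^{-k}$,
  \item\label{m:h}
    $\displaystyle\bigg|\int\bfG_m:\nabla\bfu_{m,k}\dxt\bigg|
    \leq c\lambda_{m,k}^p|\Oc_{m,k}|$.
  \end{enumerate}
  The constant $c$ does not depend on $m$ or $k$.
\end{theorem}
\begin{proof}
  We first choose the levels. By~\eqref{eq:M} the functions
  $g_m:=\M(\nabla\bfu_m)+(2\M\bfG_{1,m})^{1/(p-1)}$ are bounded in
  $L^p(\R^4)$. Hence
  \begin{align*}
    \sum_{j\geq0}2^{jp}\,|\{g_m>2^j\}|\leq c\,\|g_m\|_p^p\leq c .
  \end{align*}
  One of the $2^k$ terms with $2^k\leq j<2^{k+1}$ is at most $c\,2^{-k}$. For
  this $j$ we put $\lambda_{m,k}:=2^j$, so that~\ref{m:a} holds. Let
  $\Bc_{m,k}$ be the set~\eqref{eq:bad} for $\bfu_m$, $\bfG_m$ and
  $\lambda_{m,k}$. It is contained in
  $\{g_m>\lambda_{m,k}\}\cup\{2\M\bfG_{2,m}>1\}$, and the measure of the
  last set tends to zero by~\eqref{eq:M}. Thus
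  \begin{align}
    \label{eq:level}
    \limsup_{m\to\infty}\lambda_{m,k}^p|\Bc_{m,k}|\leq c\,2^{-k}.
  \end{align}

  Next we localize the remainder. Let
  $R_m:=(\|\bfu_m\|_{L^1(Q_0)}+\frac1m)^{1/6}$. Then $R_m\to0$, and for the
  moment we consider only those $m$ with $R_m\leq\min\{1,r_0\}$. By
  Chebyshev's inequality there is an open set $T_m\subset I_0$ with
  $|T_m|\leq2R_m$ such that $\|\bfu_m(t)\|_{L^1(B_0)}\leq R_m^5$ for
  $t\in I_0\setminus T_m$. The function
  \begin{align*}
    \bfh_m:=\chi_{I_0\setminus T_m}(t)\;\rho_{R_m}*\bfu_m
  \end{align*}
  is solenoidal in $\frac12B_0$ and satisfies
  $|\bfh_m|+|\nabla\bfh_m|\leq cR_m^{-4}R_m^5=cR_m$. In $\frac12B_0$ it is
  the curl of
  \begin{align*}
    \bfa_m(t,x):=\int_0^1s\,\bfh_m(t,sx)\times x\ds,
  \end{align*}
  because the curl of the integrand is $\partial_s(s^2\bfh_m(t,sx))$. Fix
  $\zeta\in C_0^\infty(\frac16Q_0)$ with $\zeta=1$ on $\frac18Q_0$, and put
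  $\bfb_m:=\curl(\zeta\bfa_m)=\zeta\bfh_m+\nabla\zeta\times\bfa_m$. Then
  \begin{align}
    \label{eq:b}
    \|\bfb_m\|_\infty+\|\nabla\bfb_m\|_\infty\leq cR_m,\qquad
    \bfb_m=\rho_{R_m}*\bfu_m\quad\text{on }\tfrac18Q_0\setminus(T_m\times B_0).
  \end{align}

  Now let $Q_*$ be the closure of $\frac18Q_0$. Let $N_{m,k}$ be its open
  $2R_m$-neighborhood in the $\alpha$-parabolic metric with
  $\alpha=\lambda_{m,k}^{2-p}$. For fixed $k$ only finitely many values of
  $\alpha$ occur. Hence $|N_{m,k}\setminus Q_*|\to0$ as $m\to\infty$, and
  there is $m_0(k)$ such that $R_m\leq\min\{1,r_0\}$ and
  $N_{m,k}\subset\frac16Q_0$ for $m\geq m_0(k)$. For $m<m_0(k)$ we take
  $\bfu_{m,k}:=0$ and $\Oc_{m,k}:=Q_0$, and there is nothing to check.

  For $m\geq m_0(k)$ let $\bfw_{m,k}$ be the truncation~\eqref{eq:def} of
  $\bfu_m$ with
  \begin{align*}
    \lambda=\lambda_{m,k},\qquad F=Q_*\setminus\Bc_{m,k},\qquad R=R_m .
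  \end{align*}
  (If $F$ is empty, let $\bfw_{m,k}:=0$.) Condition~\eqref{eq:R} holds
  because $\{\delta<2R\}\subset N_{m,k}$. We define
  \begin{align*}
    \bfu_{m,k}:=\bfw_{m,k}+\bfb_m,\qquad
    \Oc_{m,k}:=(\Bc_{m,k}\cap Q_0)\cup(T_m\times B_0)\cup(N_{m,k}\setminus Q_*).
  \end{align*}
  Lemma~\ref{lem:lip} and~\eqref{eq:b} give \ref{m:b}, \ref{m:c}, \ref{m:d}
  and $\|\bfu_{m,k}\|_\infty\leq c\lambda_{m,k}R_m$. This
  implies~\ref{m:e}, and~\ref{m:f} follows from \ref{m:a}, \ref{m:d}
  and~\ref{m:e}. Property~\ref{m:g} follows from~\eqref{eq:level}, since the
  measures of the other two parts of $\Oc_{m,k}$ tend to zero. Finally,
  $\{0<\delta<R\}\subset N_{m,k}\setminus F\subset\Oc_{m,k}$. So
  Lemma~\ref{lem:time} and~\eqref{eq:b} yield
  \begin{align*}
    \bigg|\int\bfG_m:\nabla\bfu_{m,k}\dxt\bigg|
    \leq c\lambda_{m,k}^p|\Oc_{m,k}|+cR_m\|\bfG_m\|_{L^1(Q_0)} .
  \end{align*}
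  The set $N_{m,k}\setminus Q_*$ contains the product of $\frac18I_0$ and a
  shell of width $2R_m$ around $\frac18B_0$. Hence $R_m\leq c\,|\Oc_{m,k}|$,
  and~\ref{m:h} is proved.
\end{proof}

In applications it is convenient to have a statement in which only the sets
$\Oc_{m,k}$ appear. The following is the analogue of Corollary~2.17 of
Ref.~\cite{BDS}, with $\chi_{\frac18Q_0}$ in place of a smooth weight.

\begin{corollary}
  \label{cor:main}
  In the situation of Theorem~\ref{thm:main} let $\bfK\in L^{p'}(Q_0)$. Then
  \begin{align*}
    \limsup_{m\to\infty}\bigg|\int_{\frac18Q_0\setminus\Oc_{m,k}}
    (\bfG_{1,m}+\bfK):\nabla\bfu_m\dxt\bigg|\leq c\,2^{-k/p}.
  \end{align*}
\end{corollary}
\begin{proof}
  By \ref{m:d}, \ref{m:f}, \ref{m:g}, \ref{m:h} and $\bfG_{2,m}\to0$ in
  $L^1(Q_0)$,
  \begin{align*}
    \limsup_{m\to\infty}\bigg|\int_{Q_0}
    (\bfG_{1,m}+\bfK):\nabla\bfu_{m,k}\dxt\bigg|\leq c\,2^{-k}.
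  \end{align*}
  The part of this integral over $\Oc_{m,k}$ is at most
  $c\,(\lambda_{m,k}^p|\Oc_{m,k}|)^{1/p}$ by H\"older's inequality. Outside
  $\frac18Q_0\cup\Oc_{m,k}$ we have $\nabla\bfu_{m,k}=\nabla\bfb_m$ a.e., so
  this part tends to zero by~\eqref{eq:b}. On
  $\frac18Q_0\setminus\Oc_{m,k}$ we have $\nabla\bfu_{m,k}=\nabla\bfu_m$
  a.e.\ by~\ref{m:c}. The claim now follows from~\ref{m:g}.
\end{proof}

\begin{remark}[Comparison with Ref.~\cite{BDS}]
  The assumptions of Theorem~2.16 of Ref.~\cite{BDS} imply those of
  Theorem~\ref{thm:main}. The bound for $\bfu_m$ in
  $L^\infty(I_0;L^\sigma(B_0))$ and the weak convergence of $\bfG_{1,m}$ to
  zero, which are assumed there, are not needed. Also, \ref{m:h} holds for
  every $m$ and not only in the limit.

  The sets $\Oc_{m,k}$ belong to the construction, and ours differ from
  those of Ref.~\cite{BDS}. Some change is necessary for~\ref{m:e}. Indeed,
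  let $t_0$ be the center of $I_0$, and take
  $\bfu_m=\chi_{(t_0,t_0+1/m)}(t)\,\bfe_1$ and $\bfG_m=0$. The level sets
  used in Ref.~\cite{BDS} depend only on $\curl\bfu_m$, and they are empty in
  this example. With empty sets, \ref{m:c} would contradict~\ref{m:e}. This
  is the reason for including $T_m\times B_0$.
\end{remark}

\begin{remark}[Other dimensions]
  \label{rem:dim}
  For $n\geq2$ put
  $(\curl\bff)_{ij}:=(\partial_jf_i-\partial_if_j)/\sqrt2$. The adjoint on
  skew-symmetric matrix fields is
  $(\curl^*\bfW)_i=-\sqrt2\sum_j\partial_jW_{ij}$, and we have
  $\Div\curl^*=0$ and $\curl^*\curl=-\Delta+\nabla\Div$. Use $\curl^*$ in
  the test function for~\eqref{eq:om}, and replace the outer operator $A_r$
  in Lemma~\ref{lem:repr} and in~\eqref{eq:def} by
  $A_r^*=\curl^*(\varphi_r*\cdot)$. The integral of $\rho$ is a positive
  multiple of $-\int_0^\infty\Psi'(s)s^{n-2}\ds$, which is again positive.
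  In the proof of Theorem~\ref{thm:main} the exponents $4,5,6$ become
  $n+1,n+2,n+3$, and $\bfb_m$ has the components
  $\sum_j\partial_j(\zeta a_{ij})$, where
  \begin{align*}
    a_{ij}(t,x):=\int_0^1s^{n-2}
    \big(h_{m,i}(t,sx)\,x_j-h_{m,j}(t,sx)\,x_i\big)\ds .
  \end{align*}
  Everything else is unchanged.
\end{remark}

\section{Application to generalized Newtonian fluids}
\label{sec:appl}

We close by checking that the truncation yields the existence theorem of
Diening, R\r{u}\v{z}i\v{c}ka and Wolf~\cite{DRW}. The argument is that of
Section~3 of Ref.~\cite{BDS}. Let $\Omega\subset\R^3$ be a bounded domain,
$Q:=(0,T)\times\Omega$, and let $\bfS$ be as in~\eqref{eq:fluid}.

\begin{theorem}
  \label{thm:fluid}
  For $p>\frac65$, $\bff\in L^{p'}(Q)$ and $\bfv_0\in L^2(\Omega)$ there
  exists
  $\bfv\in L^\infty(0,T;L^2(\Omega))\cap L^p(0,T;W^{1,p}_{0,\Div}(\Omega))$
  such that
  \begin{align}
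    \label{eq:weak}
    \int_Q\big(\bfS(\ep(\bfv))-\bfv\otimes\bfv\big):\nabla\bfxi\dxt
    =\int_Q(\bff\cdot\bfxi+\bfv\cdot\partial_t\bfxi)\dxt
    +\int_\Omega\bfv_0\cdot\bfxi(0)\dx
  \end{align}
  for all $\bfxi\in C^\infty_{0,\Div}([0,T)\times\Omega)$.
\end{theorem}
\begin{proof}
  Let $q:=\max\{p,3\}$, and add the term
  $\bfE_m:=\frac1m|\ep(\bfv_m)|^{q-2}\ep(\bfv_m)$ to the stress. The new
  stress is monotone and coercive with growth exponent
  $q\geq\frac{11}5$. By the classical theory~\cite{Lad,Lio} the corresponding
  problem has a weak solution $\bfv_m$ which satisfies the energy
  inequality. With Korn's inequality this bounds $\bfv_m$ in
  $L^\infty(L^2)\cap L^p(W^{1,p}_0)$, hence in $L^{5p/3}(Q)$, and it bounds
  $\frac1m\|\ep(\bfv_m)\|_q^q$. In particular $\bfE_m\to0$ in $L^{q'}(Q)$.

  The equation bounds $\partial_t\bfv_m$ in
  $L^{q'}(0,T;(W^{3,2}_{0,\Div}(\Omega))^*)$. Since $p>\frac65$, the
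  Aubin--Lions lemma~\cite{Lio} shows that $\bfv_m$ is precompact in
  $L^p(L^2)$. Fix $1<\sigma<\min\{\frac{5p}6,q'\}$. For a subsequence we get
  \begin{align*}
    \bfv_m\to\bfv\ \text{ in }L^{2\sigma}(Q),\qquad
    \nabla\bfv_m\rightharpoonup\nabla\bfv\ \text{ in }L^p(Q),\qquad
    \bfS(\ep(\bfv_m))\rightharpoonup\tilde\bfS\ \text{ in }L^{p'}(Q).
  \end{align*}
  So~\eqref{eq:weak} holds with $\tilde\bfS$ in place of $\bfS(\ep(\bfv))$.

  To identify $\tilde\bfS$, let $Q_0\Subset Q$ be a cylinder. The functions
  $\bfu_m:=\bfv_m-\bfv$ satisfy the assumptions of Theorem~\ref{thm:main}
  with
  \begin{align*}
    \bfG_{1,m}:=\tilde\bfS-\bfS(\ep(\bfv_m)),\qquad
    \bfG_{2,m}:=\bfv_m\otimes\bfv_m-\bfv\otimes\bfv-\bfE_m .
  \end{align*}
  The functions
  $e_m:=(\bfS(\ep(\bfv_m))-\bfS(\ep(\bfv))):\ep(\bfv_m-\bfv)$ are
  non-negative and bounded in $L^1(Q)$. By the Cauchy--Schwarz inequality,
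  \begin{align*}
    \int_{\frac18Q_0}\sqrt{e_m}\dxt
    \leq c\,\bigg(\int_{\frac18Q_0\setminus\Oc_{m,k}}e_m\dxt\bigg)^{1/2}
    +c\,|\Oc_{m,k}|^{1/2}.
  \end{align*}
  Corollary~\ref{cor:main} with $\bfK:=\bfS(\ep(\bfv))-\tilde\bfS$ and
  Theorem~\ref{thm:main}\ref{m:g} bound the upper limit of the right-hand
  side by $c\,2^{-k/(2p)}$. As $k$ is arbitrary, a subsequence of $e_m$
  tends to zero a.e.\ on $\frac18Q_0$. Since $\bfS$ is continuous and
  strictly monotone, $\ep(\bfv_m)\to\ep(\bfv)$ a.e.\ on $\frac18Q_0$ along
  this subsequence. Hence $\tilde\bfS=\bfS(\ep(\bfv))$ there. The cylinders
  $\frac18Q_0$ cover $Q$, and the proof is complete.
\end{proof}

\end{document}
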